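# Reconstructing intermediate scales of SUSY SO(10) GUTs from soft masses with arbitrary D-terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leading-log combinations of sfermion and gaugino masses have been used to discriminate between SUSY $SO(10)$ models with sliding intermediate scales, one model at a time and with D-terms set to zero. We treat the inverse problem at the same order with arbitrary D-terms. Under a positivity condition, the $SU(2)_R$-breaking scale $v_R$ is fixed uniquely by the low-energy parameters, whatever the field content and boundary conditions above it. The condition is sharp when the bottom Yukawa coupling is negligible, and $v_R$ then solves an explicit equation. In sliding left-right models the spectrum also determines all four beta coefficients above $v_R$. For models with a Pati–Salam stage we obtain a sharp upper bound on its scale. Finally, no choice of D-terms allows any of the 53 known sliding left-right variants to imitate a type-II or type-III seesaw, whatever the mediator masses.

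## I. Introduction

Soft supersymmetry-breaking terms generated at a high scale reach the TeV scale through renormalization group equations (RGEs). They therefore carry information about the gauge bosons and chiral superfields met along the way. This observation underlies the sum rules of Refs. [1,2] and the proposal to look for seesaw mediators in ratios of soft masses [3,4].

De Romeri, Hirsch and Malinský [5] applied it to four $SO(10)$ models in which an intermediate scale can slide without spoiling gauge coupling unification. Assuming mSugra boundary conditions, they found that four "invariants", $LE$, $QE$, $DL$ and $QU$, distinguish three of these models from one another and from the minimal seesaws. The most complete extension we know of is by Arbeláez, Fonseca, Hirsch and Romão [6]. They listed 53 sliding left-right (LR) variants and thousands with longer breaking chains, evaluated their invariants, and noted the sum rule $QE=DL+2QU$. Both studies compute the spectrum from a given model. Neither proves that the model can be recovered from the spectrum.

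A known obstacle, acknowledged in [5], is that lowering the rank of the gauge group generates D-terms [7]. Kawamura, Murayama and Yamaguchi [2] showed that the scale of a direct Pati–Salam (PS) breaking can still be extracted. For LR breaking, however, they counted six unknowns against five observables and concluded that the parameters cannot be solved for. Section III exhibits the corresponding exact degeneracy of the invariants.

Several of the tools we use against this obstacle are known. Sum rules free of D-terms appear in [2,8]. Kawamura and Kinami [9] discuss boundary relations that include the third family, and remark that one of them can fix the breaking scale, with the Yukawa terms integrated numerically. Yukawa-induced sfermion splittings have been proposed as probes of seesaw and LR scales [10,11], and the top-Yukawa RGEs were integrated in [12].

What we add are global uniqueness and separation statements:

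1. The scale $v_R$ is determined uniquely, without mSugra and without knowledge of the heavy fields.
2. In sliding LR models, the beta coefficients and the unified coupling are determined uniquely too.
3. The PS scale obeys a sharp upper bound, independent of the fields above it.
4. All 53 LR variants, and Model III of [5], differ from every type-II and type-III seesaw.

These four statements hold for arbitrary D-terms. A fifth, which needs vanishing D-terms, shows that the nearly hidden scale of Model IV of [5] is also fixed by the invariants.

Two limitations should be noted. Like [5,6], we use one-loop running and tree-level matching. Also, the first three statements use third-family and Higgs soft parameters as additional input.

Section II defines the models and Section III expresses their invariants in a common form. Section IV derives the results, and Section V discusses their scope. Two estimates are left to the appendices.

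## II. Classes of SUSY SO(10) models

### A. General remarks

We write $t=\frac1{2\pi}\ln(\mu/m_{\rm SUSY})$ and $x_i=\alpha_i^{-1}$, so that $x_i'=-b_i$. In the MSSM, $(b_1,b_2,b_3)=(33/5,1,-3)$. The scales $v_R$, $v_{PS}$ and $M_G$ correspond to $t_R$, $t_{PS}$ and $t_G$. The label $BL$ denotes the canonically normalized $B-L$, so that $x_1=\frac35x_R+\frac25x_{BL}$ at $t_R$. We use this formula to define $x_1$ above $t_R$ as well.

We impose the following requirements.

- **Requirement 1.** The MSSM holds for $0\le t\le t_R$, and the gaugino masses do not all vanish. Flavour mixing and the Yukawa couplings of the first two families are neglected.
- **Requirement 2.** Above $v_R$ the gauge group contains $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. As in the soft-mass formulae of [5,6], mixing of the light matter fields with vector-like fields is neglected. The matching condition is [2]
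$$m_f^2(t_R)=m^2_{\text{multiplet of }f}+D_R\,T^3_R(f)+D_{BL}\,(B-L)_f, \tag{1}$$
with arbitrary family-independent $D_R$ and $D_{BL}$.
- **Requirement 3.** $SO(10)$ breaks to the LR group directly or through PS. The first-family $\mathbf{16}$ has a single soft mass at $M_G$, and the gaugino masses unify. Then $M_i/\alpha_i=\kappa$ for every gauge factor at every scale [2].

Section IV A uses only Requirements 1 and 2.

### B. Models with a sliding $SU(2)_R$ scale

For sliding and seesaw models we take MSSM unification to be exact, at $t=t_0$ with inverse coupling $y_0$. The actual one-loop mismatch, about 2%, is treated in [5] as a theoretical error. The couplings then have the form
$$x_i(t)=y_0+b_i^{\rm MSSM}(t_0-t)-s(t),\qquad i=1,2,3, \tag{2}$$
with $t_G=t_0$ and $s(t_0)<y_0$.

A *sliding LR model* has a single LR stage, with $t_R<t_0$ and constant coefficients obeying [6]
$$b_3+3=b_L-1=\tfrac35b_R+\tfrac25b_{BL}-\tfrac{33}5\equiv\Delta b\ge0 .$$
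It satisfies (2) with $s=\bar s\equiv\Delta b\,(t-t_R)_+$, where $u_+=\max(u,0)$.

We always assume $b_{BL}\ge15/2$. This is the value given by three families and the smallest conjugate Higgs pair, $(1,1,2,\pm1)$. The 53 variants of [6] satisfy this bound and have $\Delta b\le5$. Models I and II of [5] have $\Delta b=1$.

Model III of [5] has $(b_3,b_L,b_R,b_{BL})=(-2,3,11,10)$ in its LR stage and $(b_4,b_L,b_R)=(3,6,14)$ in its PS stage.

### C. The model with a sliding $U(1)_R$ scale

Model IV of [5], based on [13], has a $U(1)_R\times U(1)_{B-L}$ stage between a sliding scale $v_{BL}$ and a fixed $v_R$. It violates Requirement 1 and is treated separately in Section IV E.

### D. Seesaw models

Here the gauge group is that of the MSSM up to $M_G$, and the soft terms unify there as in Requirement 3. Complete $SU(5)$ multiplets of total index $n_k>0$ enter at $0\le t_1\le t_2\le\dots$, so (2) holds with
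$$s(t)=\sum_k n_k\,(t-t_k)_+ . \tag{3}$$
A $\mathbf{15}+\overline{\mathbf{15}}$ (type II) has $n=7$, and a $\mathbf{24}$ (type III) has $n=5$. The type-I seesaw and pure mSugra have $s=0$.

## III. Leading-log RGE invariants with D-terms

Gauge interactions contribute $4|\kappa|^2\sum_a\int C_a(f)\,\alpha_a^3\,dt$ to a first-family $m_f^2(0)$, where $C_a$ is the quadratic Casimir. On the $\mathbf{16}$,
$$C_R=\tfrac34-C_2,\qquad C_{BL}=\tfrac38-\tfrac14C_3,\qquad C_4=\tfrac{15}8 .$$

The D-terms and the one-loop trace terms are linear in $T_R^3$ and $B-L$. Equivalently, they are linear in $Y$ and $\chi=5(B-L)-4Y$. The charge $\chi$ equals $1$ on $Q,U,E$ and $-3$ on $D,L$. For any field content above $v_R$, it follows that
$$m_f^2(0)=\bar m^2+4|\kappa|^2\sum_{i=1}^3C_i(f)J_i+|M_1|^2\,(d_YY_f+d_\chi\chi_f),$$
where $\bar m^2$ is common to the family and
$$J_1=\int_0^{t_R}\!\alpha_1^3,\qquad J_2=\int_0^{t_G}\!\alpha_2^3-\int_{t_R}^{t_G}\!\alpha_R^3,\qquad J_3=\int_0^{t_{PS}}\!\alpha_3^3-\frac14\int_{t_R}^{t_{PS}}\!\alpha_{BL}^3 . \tag{4}$$
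Without a PS stage one sets $t_{PS}=t_G$. In a seesaw model one also sets $t_R=t_G$.

The invariants of [5] are $LE=(m_L^2-m_E^2)/|M_1|^2$ and its analogues. With $j_i=J_i/\alpha_1^2(0)$ they read
$$\begin{aligned}
LE&=3j_2-\tfrac95j_1-\tfrac32d_Y-4d_\chi, &\quad QE&=\tfrac{16}3j_3+3j_2-\tfrac73j_1-\tfrac56d_Y,\\
QU&=3j_2-j_1+\tfrac56d_Y, & DL&=\tfrac{16}3j_3-3j_2-\tfrac13j_1+\tfrac56d_Y .
\end{aligned} \tag{5}$$
In particular,
$$QE-DL-2QU=-\tfrac{10}3d_Y,\qquad UD\equiv QE-QU-DL-LE=\tfrac45j_1-d_Y+4d_\chi . \tag{6}$$

Without D-terms, $UD=(m_U^2-m_D^2)/|M_1|^2$ would measure $j_1$, and hence $v_R$. However, the shift
$$(j_1,j_2,j_3,d_\chi)\to(j_1,j_2,j_3,d_\chi)+\zeta\,\big(1,\tfrac13,\tfrac14,-\tfrac15\big) \tag{7}$$
leaves all four invariants unchanged for any $\zeta$. The sum rule of [6] cannot detect it.

Exactly two independent linear combinations are free of D-terms:
$$\begin{aligned}K_2&\equiv J_2-\tfrac13J_1=\tfrac1{12}\,\alpha_1^2(0)\,(QE-DL+2QU),\\ K_3&\equiv J_3-\tfrac14J_1=\tfrac3{32}\,\alpha_1^2(0)\,(QE+DL).\end{aligned} \tag{8}$$
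An independent determination of $t_R$ fixes $J_1$. Equations (6) and (8) then give $J_2$, $J_3$, $d_Y$ and $d_\chi$.

## IV. Recovering the intermediate scales

### A. The $SU(2)_R$ scale for arbitrary field content

*The method:* Consider the running quantity
$$\Delta(t)=(m_{U_1}^2-m_{U_3}^2)-(m_{D_1}^2-m_{D_3}^2),$$
where the subscripts label families. Both the multiplet masses and the D-terms in (1) cancel in this combination, so
$$\Delta(t_R)=0 .$$
The MSSM equations allow $\Delta$ to be evolved upwards from low-energy data. It need not be monotonic, so we must decide which of its zeros is $t_R$.

Let $\alpha_{t,b}=y_{t,b}^2/4\pi$ and $(k_1,k_2,k_3)=(13/15,3,16/3)$. Define
$$\Sigma=m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2,\qquad \Gamma=2\sum_ik_i\alpha_i|M_i|^2>0,$$
$$X_t=\alpha_t(\Sigma+|A_t|^2),\qquad X_b=\alpha_b\,(m_{H_d}^2+m_{Q_3}^2+m_{D_3}^2+|A_b|^2).$$
The one-loop MSSM equations [14] give
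$$\Delta'=-2(X_t-X_b),\qquad \Sigma'=6X_t+X_b-\Gamma . \tag{9}$$
The hypercharge trace term cancels in both. With $N=\Sigma+3\Delta$ and $\rho=\exp(-6\int_0^t\alpha_t)$, these become
$$N'=7X_b-\Gamma,\qquad (\rho\Delta)'=-2\rho\,\alpha_t\Big[N+|A_t|^2-\frac{X_b}{\alpha_t}\Big]. \tag{10}$$

Call a scale $t_*$ *admissible* if
$$\Sigma(t_*)\ \ge\ \epsilon\Big(1+7\int_0^{t_*}\alpha_t\Big),\qquad \epsilon=\max_{[0,t_*]}\,(X_b/\alpha_t)_+ . \tag{11}$$
For $\alpha_b=0$ this is simply $\Sigma(t_*)\ge0$. In general $\epsilon$ is suppressed by $y_b^2/y_t^2$, and the factor in parentheses is at most about 3 for $\alpha_t\le0.06$.

Let $t_*$ be an admissible zero of $\Delta$. Then $N(t_*)=\Sigma(t_*)$, and for every $t<t_*$,
$$N(t)-\frac{X_b}{\alpha_t}=\Sigma(t_*)+\int_t^{t_*}(\Gamma-7X_b)-\frac{X_b}{\alpha_t}>\Sigma(t_*)-7\epsilon\int_0^{t_*}\alpha_t-\epsilon\ \ge0 .$$
By (10), $\rho\Delta$ decreases strictly on $[0,t_*]$, so $\Delta>0$ on $[0,t_*)$. An admissible zero is therefore the first zero. No restriction on $A_t$ or on the gaugino masses was needed.

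For $\alpha_b=0$ the zero can be located explicitly by the quadratures of [12]. The remaining equations are
$$(\ln\alpha_t)'=6\alpha_t-\sum_ik_i\alpha_i,\qquad A_t'=6\alpha_tA_t+\sum_ik_i\alpha_iM_i .$$
Put $\xi_i=[1-b_i\alpha_i(0)t]^{-1}$ and
$$\mathcal E=\prod_i\xi_i^{-k_i/b_i},\qquad \bar A=A_t(0)+\sum_i\frac{k_i}{b_i}M_i(0)(\xi_i-1),\qquad B=6\alpha_t(0)\int_0^t\mathcal E\bar A .$$
Direct differentiation verifies that
$$\rho\,\alpha_t=\alpha_t(0)\,\mathcal E,\qquad \rho=1-6\alpha_t(0)\int_0^t\mathcal E,\qquad A_t=\bar A+B/\rho,$$
$$N=\Sigma(0)+3\Delta(0)-\sum_i\frac{k_i}{b_i}|M_i(0)|^2(\xi_i^2-1). \tag{12}$$
It also gives $(|B|^2/\rho)'=6\alpha_t(0)\,\mathcal E\,(|A_t|^2-|\bar A|^2)$. Integrating (10), we find $\rho\Delta=\Delta(0)-H(t)$, with
$$H(t)=2\alpha_t(0)\int_0^t\mathcal E\,\big(N+|\bar A|^2\big)+\frac{|B(t)|^2}{3\rho(t)} . \tag{13}$$
The function $H$ contains low-energy parameters only.

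To see that admissibility is needed, take $\alpha_b=0$, $t_R>0$ and two degenerate light families. Choose $A_t(t_R)=0$ and $\Sigma(t_R)=-\eta$, with $\eta>0$ small. Equation (9) gives
$$\Delta(t_R-\tau)=\alpha_t(t_R)\,\tau\,\big[-2\eta+\Gamma(t_R)\,\tau+O(\eta\tau,\tau^2)\big].$$
By the implicit function theorem there is a second zero, at $\tau=2\eta/\Gamma(t_R)+O(\eta^2)$. At that scale $m_U^2-m_D^2$ is family independent, which is all that (1) requires. The same low-energy parameters then arise from two different values of $v_R$.

*The results:*

**Result 1.** *Under Requirements 1 and 2, the MSSM extrapolation of $\Delta$ has at most one admissible zero. If $t_R$ is admissible, it is the first zero. This holds for any D-terms, and for any field content and soft terms above $v_R$.*

*For $\alpha_b=0$ and $\Sigma(t_R)\ge0$, the scale $t_R$ is the smallest solution of*
$$H(t_R)=\Delta(0). \tag{14}$$
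*Uniqueness can fail for arbitrarily small negative $\Sigma(t_R)$.*

For $\alpha_b=0$, admissibility can be guaranteed by the data. If the explicit function (12) satisfies $N(t_G)\ge0$, then every zero below $t_G$ is admissible, because $N$ decreases.

### B. The beta coefficients of sliding LR models

*The method:* Once $t_R$ is known, so are $a_i=x_i(t_R)$ and $\ell=t_0-t_R$. By (2), $a_1>a_2>a_3$. By (8), we also know
$$P_i=J_i-\int_0^{t_R}\alpha_i^3,\qquad i=2,3 . \tag{15}$$
The unknowns are $y=\alpha_G^{-1}$ and $r=x_R(t_R)$. They fix $z=x_{BL}(t_R)=(5a_1-3r)/2$.

If an inverse coupling runs linearly between $u$ and $y$ over an interval of length $\ell$, then
$$\int\alpha^3=\ell\,\phi(u,y),\qquad \phi(u,y)=\frac{u+y}{2u^2y^2}. \tag{16}$$
We must therefore invert the map $(r,y)\mapsto(F_2,F_3)=(P_2,-P_3)/\ell$, where
$$F_2=\phi(a_2,y)-\phi(r,y),\qquad F_3=\tfrac14\phi(z,y)-\phi(a_3,y).$$
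We work on the rectangle $y>0$, $0<r\le(5a_1-2a_3)/3$. Its upper edge expresses $z\ge a_3$, that is, $b_{BL}\ge b_3$.

At fixed $y$, let
$$p(u)=-\partial_u\phi=\frac{u+2y}{2u^3y^2},\qquad q(u)=-\partial_y\phi=\frac{2u+y}{2u^2y^3}.$$
The function $q$ decreases with $u$, while $q/p=u(2u+y)/[y(u+2y)]$ increases. The Jacobian is
$$\frac{\partial(F_2,F_3)}{\partial(r,y)}=\begin{pmatrix}p(r)&q(r)-q(a_2)\\[2pt] \frac38p(z)&q(a_3)-\frac14q(z)\end{pmatrix}.$$

Both diagonal entries are positive, and the second is at least $\frac34q(z)$. If $r\ge a_2$, the upper right entry is non-positive, so the determinant is positive. If $r<a_2$, then $r<a_1<z$, so $p(z)q(r)<p(r)q(z)$. In that case
$$\det>\tfrac34p(r)q(z)-\tfrac38p(z)q(r)>\tfrac38p(r)q(z)>0 .$$

The Gale–Nikaidô theorem [15] states that a differentiable map on a closed rectangle is injective if all principal minors of its Jacobian are everywhere positive. Any two points of our domain lie in a closed subrectangle, so $(r,y)$ is unique.

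*The results:*

**Result 2.** *Among sliding LR models with admissible $t_R$ and $b_{BL}\ge b_3$, the low-energy parameters uniquely determine $v_R$, $\alpha_G=1/y$, $M_{1/2}=\kappa/y$, $d_Y$, $d_\chi$ and*
$$(b_3,b_L,b_R,b_{BL})=\frac1\ell\,(a_3-y,\ a_2-y,\ r-y,\ z-y).$$

In particular, no two of the 53 variants can give the same low-energy parameters, even with different admissible scales and different D-terms. The proof treats the $b$'s as real numbers. The integrality of the reconstructed $b_3$ and $b_R$ is therefore a test of the whole class.

### C. The Pati–Salam scale

*The method:* We now drop the sliding condition and set $\ell=t_{PS}-t_R$. Let the LR stage have constant coefficients with
$$-3\le b_3\le22,\qquad b_{BL}\ge\tfrac{15}2 . \tag{17}$$
The lower limit on $b_3$ is automatic. The upper limit allows as many as 25 additional pairs of colour triplets.

At $t_{PS}$ one has $x_3=x_{BL}\equiv y=a_3-b_3\ell>0$. Since $\phi$ decreases in its first argument, (4) and (16) give
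$$P_3\ge\ell\,G(y),\qquad G(y)=\phi(a_3,y)-\tfrac14\phi(z,y),\qquad z\equiv y+\tfrac{15}2\ell .$$

We show that $G$ decreases over the allowed range of $y$. Put $u=y/z\in(0,1)$. The upper limit in (17) implies $a_3\le y+3(z-y)=z(3-2u)$. Hence
$$q(a_3)\ge\frac{6-3u}{2zy^3(3-2u)^2},\qquad p(z)+q(z)=\frac{1+u+u^2}{zy^3}.$$
Using $-G'=q(a_3)-\frac14[p(z)+q(z)]$, we obtain
$$-4zy^3G'\ \ge\ \frac{(1-u)(3-u^2+4u^3)+3u^3}{(3-2u)^2}>0 .$$

The minimum of $G$ is thus at $y=a_3+3\ell$, and $P_3\ge\Phi(\ell)$, where
$$\Phi(\ell)=\frac1{6a_3^2}-\frac{11}{60\,(a_3+3\ell)^2}+\frac1{60\,(a_3+\frac{21}2\ell)^2}. \tag{18}$$
The derivative $\Phi'=\frac{11}{10}(a_3+3\ell)^{-3}-\frac7{20}(a_3+\frac{21}2\ell)^{-3}$ is positive. So $\Phi$ increases from $0$ to $1/(6a_3^2)$.

Equality holds when the only additional charged chiral fields of the LR stage are one pair $(1,1,2,\pm1)$. This content is compatible with unification for any $t_{PS}<t_0$. Indeed, the multiplets $(6,1,1)$, $(1,3,1)$ and $(1,1,3)$ each affect a single PS coupling. Their numbers and masses can be chosen to make the three couplings meet, and none of them enters $J_3$.

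*The results:*

**Result 3.** *Assume Requirements 1–3 and (17), with arbitrary fields and thresholds above $v_{PS}$. Whenever $P_3<1/(6a_3^2)$,*
$$v_{PS}\le v_R\,\exp\!\big[2\pi\,\Phi^{-1}(P_3)\big]. \tag{19}$$
*The bound is attained. For admissible $t_R$, its right-hand side is a function of low-energy data alone.*

The same proof applies with $t_{PS}=t_G$. Within these chains, $P_3<\Phi(t_G-t_R)$ therefore shows that a PS stage exists.

As an illustration, take the coefficients of Model III with $a_3=14.14$ and $\ell=1.43$. These correspond to $v_R\approx5\times10^5$ GeV and $v_{PS}\approx4\times10^9$ GeV. Equation (16) gives $P_3\approx3.55\times10^{-4}\approx\Phi(1.70)$. The bound is then $v_{PS}\lesssim2\times10^{10}$ GeV, within a factor of six of the true value.

### D. Comparison with the seesaw models

*The method:* Here we use only the four invariants, so admissibility plays no role. For a function $s$ in (2), define
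$$K_2[s]=\int_0^{t_0}\big(\alpha_2^3-\tfrac13\alpha_1^3\big),\qquad K_3[s]=\int_0^{t_0}\big(\alpha_3^3-\tfrac14\alpha_1^3\big).$$
These are the values of (8) in a seesaw model. Fix a sliding LR model with $\Delta b\le12$, and a seesaw model with either $s=0$ or $n_1\ge\Delta b$. We shall find $\lambda\in(0,8/9]$ such that
$$K_2[s]-\lambda K_3[s]\ \ge\ K_2[\bar s]-\lambda K_3[\bar s]\ >\ K_2^{LR}-\lambda K_3^{LR}. \tag{20}$$

For the first inequality, regard the two integrands as functions of $t$ and of the value $\sigma$ of the shift. With $\theta=(t_0-t)/(y_0-\sigma)$, we have $x_i=(y_0-\sigma)(1+b_i^{\rm MSSM}\theta)$. Between the graphs of $s$ and $\bar s$ all $x_i$ are positive, so $0\le\theta<1/3$.

The $\sigma$-derivative of the $K_3$ integrand is $w=3(\alpha_3^4-\alpha_1^4/4)>0$. That of the $K_2$ integrand is $R(\theta)\,w$, where
$$R=\frac{1-e/3}{f-e/4},\qquad e=\Big(\frac{1+\theta}{1+\frac{33}5\theta}\Big)^4\le1,\qquad f=\Big(\frac{1+\theta}{1-3\theta}\Big)^4\ge1 .$$
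One has $0<-e'\le22.4/(1+\theta)$ and $f'/f\ge16/(1+\theta)$. Therefore
$$(\ln R)'\le\frac{-e'}{3-e}-\frac{f'}f\le\frac{11.2-16}{1+\theta}<0 .$$
Thus $R$ is positive and decreases from $R(0)=8/9$.

On $[0,t_1]$ we have $s\le\bar s$, and beyond $t_1$ the difference $s-\bar s$ is non-decreasing. The set where $s\le\bar s$ is therefore an interval $[0,\tau]$ with $\tau\le t_0$. Choose $\lambda$ to be the value of $R$ at the point $(\tau,s(\tau))$.

Along the graph of $s$, the variable $\theta$ decreases. Its derivative has the sign of $s+(t_0-t)s'-y_0$, which by convexity of $s$ is at most $s(t_0)-y_0<0$. At fixed $t$, the variable $\theta$ increases with $\sigma$. Between the two graphs, it follows that $R\le\lambda$ for $t<\tau$, where $s\le\bar s$. Likewise $R\ge\lambda$ for $t>\tau$, where $s>\bar s$. Hence
$$(K_2-\lambda K_3)[s]-(K_2-\lambda K_3)[\bar s]=\int_0^{t_0}dt\int_{\bar s(t)}^{s(t)}d\sigma\,(R-\lambda)\,w\ \ge0 .$$

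For the second inequality, let $I_a=\int_{t_R}^{t_0}\alpha_a^3$ in the LR model. From (4),
$$K_2^{LR}=K_2[\bar s]-\big(I_R-\tfrac13I_1\big),\qquad K_3^{LR}=K_3[\bar s]-\tfrac14(I_{BL}-I_1).$$
Since $0<\lambda\le8/9$, it suffices to show that
$$I_R-\tfrac13I_1>\tfrac29\,(I_{BL}-I_1)_+ . \tag{21}$$

Each of these integrals has the form $I(b)=\int_0^{t_0-t_R}(\alpha_G^{-1}+bu)^{-3}du$. The function $I(b)$ decreases with $b$, while $bI(b)$ increases. Let $\bar b=33/5+\Delta b$ and $\beta=b_{BL}/\bar b$. Then $b_R/\bar b=(5-2\beta)/3$, and $\beta\ge7.5/18.6>2/5$.

If $\beta\ge1$, then $I_R\ge I_1\ge I_{BL}$, and (21) follows. If $\beta<1$, then
$$\frac{I_R}{I_1}\ge\frac3{5-2\beta}\ge\frac57,\qquad \frac{I_{BL}}{I_1}\le\frac1\beta\le\frac52 .$$
The left side of (21) is then at least $\frac8{21}I_1$, and the right side is at most $\frac7{21}I_1$. This proves (20).

For Model III, Appendix A shows that $K_3<K_3[0]$. Every seesaw has $K_3[s]\ge K_3[0]$, because $w>0$.

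*The results:*

**Result 4.** *Consider a sliding LR model with $\Delta b\le12$ and a seesaw model with $s=0$ or $n_1\ge\Delta b$. They never have the same pair $(K_2,K_3)$. Their four invariants therefore cannot all agree, for any $v_R<M_G$, any mediator masses and any D-terms in either model. The same holds for Model III and any seesaw model, provided $t_0\,\alpha_3(0)\le0.45$.*

The first statement covers all 53 variants against every type-II and type-III seesaw, including non-degenerate and mixed mediators. The proviso in the second is met for $m_{\rm SUSY}\gtrsim1$ TeV.

### E. Model IV

*The method:* In this subsection only, we set the D-terms and trace terms to zero, as in [5]. Let $\mathcal A$ be the matrix of abelian couplings $\alpha$ in the basis $(T_R^3,BL)$. In the $U(1)_R\times U(1)_{B-L}$ stage, a field with charge vector $Q_f$ receives the contribution $4|\kappa|^2\int Q_f^T\mathcal A^3Q_f\,dt$ [5,16].

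The charges are $Q_{U,D}=\big(\mp\frac12,-\frac1{2\sqrt6}\big)$. The diagonal entries of $\mathcal A^3$ therefore cancel in $m_U^2-m_D^2$, and
$$UD=\frac4{5\alpha_1^2(0)}\Big[\int_0^{t_{BL}}\alpha_1^3+\int_{t_{BL}}^{t_R}\omega\Big],\qquad \omega=\frac5{\sqrt6}(\mathcal A^3)_{12}.$$
By the sliding property, neither integrand depends on $t_{BL}$. Appendix B shows that $0\le\omega<0.6\,\alpha_1^3$.

*The results:*

**Result 5.** *In Model IV without D-terms, $UD$ increases strictly with $v_{BL}$ and so determines it. For $v_{BL}=m_{\rm SUSY}$, it lies at least 40% below its mSugra value.*

The mSugra value is only $\frac2{33}[\xi_1^2(t_0)-1]\approx0.23$. This is why the individual invariants were found in [5] to depend so weakly on $v_{BL}$.

## V. Discussion and outlook

At leading-log order, the soft spectrum determines the intermediate physics to a greater extent than model-by-model comparisons had established. The invariants of [5] have the exact degeneracy (7), and the family splitting $\Delta$ removes it. The spectrum then fixes $v_R$, identifies the sliding LR variant and bounds the PS scale, all without assuming D-flatness. The distinction from the seesaw models needs no third-family input.

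These statements are conditional on the model class. A zero of $\Delta$ does not by itself prove that $SU(2)_R$ is gauged. Field configurations with identical beta coefficients are not distinguished. Substantial mixing with vector-like matter, which the flavour sectors of [5] may require, would modify (1) and the original invariants alike.

We have also taken all extra states to decouple at $v_R$. If the Higgs doublets that complete the top Yukawa coupling to an $SU(2)_R$ invariant are much lighter, Requirement 1 fails. The zero of $\Delta$ should then be expected nearer to their mass.

The precision needed for Result 1 follows from (9). A small error $\delta\Delta$ at the matching scale gives
$$\delta\ln v_R=\frac{\pi\,\delta\Delta}{X_t-X_b}.$$
For example, let $m$ be a typical squark mass, with $\alpha_t=0.04$ and $\Sigma+|A_t|^2=2.5\,m^2$. An error $\delta\Delta=0.02\,m^2$ then changes $v_R$ by about a factor of two. The sensitivity is lost when $X_b\approx X_t$, as can happen at very large $\tan\beta$.

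Results 2 and 4 exclude exact degeneracies, but the separations shrink to zero as $v_R\to M_G$. A fit to data would need two-loop running and one-loop thresholds, especially for the small quantity $UD$. The condition $\Delta(t_R)=0$ is a convenient starting point for such a fit. It follows from gauge symmetry, so higher-order running above $v_R$ does not affect it, and the heavy sector enters only through finite matching corrections.

## Appendix A: $K_3$ in Model III

Consider the combination $5x_1-11x_2+6x_3$. With the coefficients of Section II B, it decreases at rates $4$, $8$ and $0$ in the MSSM, LR and PS stages respectively. It vanishes at unification. At $t_R$ it equals $4h$, where $h=t_0-t_R>0$. Hence $t_{PS}-t_R=h/2$.

Put $v=h/a_3\le t_0\alpha_3(0)\le0.45$. We drop the negative $B-L$ term of $J_3$ and use (16):
$$a_3^2\,\big(K_3[0]-K_3\big)>v\Big[\phi(1,1+3v)-\tfrac12\phi(1,1+v)-\tfrac14\phi(1+9.6v,\,1+3v)\Big].$$
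Since $\phi(u,y)\le1/(uy^2)$ for $u\ge y$, the right-hand side is at least
$$\frac v{4(1+3v)^2}\Big[\frac{2+v-8v^2-3v^3}{(1+v)^2}-\frac1{1+9.6v}\Big].$$

For $v\le1/2$ one has $(1+v)^2(1+3v)\le1+9.6v$. It is therefore enough that
$$2+v-8v^2-3v^3-\frac1{1+3v}>0 .$$
This function is concave. It equals $1$ at $v=0$ and exceeds $0.13$ at $v=0.45$, so it is positive on the whole interval. Hence $K_3<K_3[0]$.

## Appendix B: The $U(1)$ mixing term

Let $\tau=t_R-t$. The anomalous dimension matrix of Model IV [5] gives
$$\mathcal A^{-1}=\begin{pmatrix}u&-c\\-c&v\end{pmatrix},\qquad u=u_0+\tfrac{15}2\tau,\quad v=v_0+\tfrac{27}4\tau,\quad c=\sqrt{\tfrac38}\,\tau .$$
The matching condition is $x_1=\frac35u+\frac25v-\frac{2\sqrt6}5c$.

The LR-stage coefficients $b_R=5$ and $b_{BL}=15/2$ quoted in [5] imply $2/3\le u_0/v_0\le1$. Therefore
$$\tfrac23\le u/v\le\tfrac{10}9,\qquad c^2\le uv/135 .$$
In this range, $u^2+uv+v^2\le\frac{19}6uv$ and $x_1\le1.012\sqrt{uv}$.

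Direct multiplication gives
$$(\mathcal A^3)_{12}=\frac{c\,(u^2+uv+v^2+c^2)}{(uv-c^2)^3}\ge0 .$$
Combining these estimates,
$$\frac{\omega}{\alpha_1^3}\le\frac5{\sqrt6}\,\frac1{\sqrt{135}}\Big(\frac{19}6+\frac1{135}\Big)\Big(\frac{135}{134}\Big)^3(1.012)^3<0.6 .$$
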